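\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Po{\operatorname{Po}}
\newcommand\aut{\operatorname{aut}}
\newcommand\dd{\mathbf d}
\newcommand\sS{\mathsf S}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cK{\mathcal K}
\newcommand\eps{\varepsilon}
\newcommand\gl{\lambda}
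\newcommand\kk{\kappa}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title[Asymptotic normality for arbitrary vertex degrees]
{Asymptotic normality in random graphs with arbitrary vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 60C05; 60F05}

\begin{document}

\begin{abstract}
We study the uniformly random simple graph with a prescribed degree sequence.
For every tree $T$, we prove that the number of components isomorphic to $T$ is
asymptotically normal as soon as its variance tends to infinity. Nothing is
assumed about the degrees. We prove the same for the size of the giant
component, assuming only that the degree distribution converges to a
supercritical limit, whose mean may be infinite. The earlier results, due to
Janson, require a bounded second moment.

When the mean degree converges to that of the limit, the asymptotic variances
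agree with those in the configuration model, although the expectations may
differ by much more than a standard deviation. The proofs bound cumulants by
means of a zero-free region for a polynomial recording where the leaves are
attached.
\end{abstract}

\maketitle

\section{Introduction}

Given a graphical degree sequence $\dd=(d_1,\dots,d_n)$, write $G(n,\dd)$ for a
uniformly random simple graph on $\{1,\dots,n\}$ with these degrees. We are
interested in the fluctuations of its component structure as $n\to\infty$.

For the random multigraph produced by the configuration model, these
fluctuations are well understood. Ball and Neal \cite{BN} found the asymptotic
variance of the size of the giant component. Barbour and R\"ollin \cite{BR}
proved asymptotic normality of this size and of the numbers of small tree
components. Janson \cite{J} weakened their hypotheses to convergence of the
degree distribution and its mean. He also obtained both results for the simple
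graph $G(n,\dd)$, by conditioning the multigraph on being simple. This step
needs convergence of the second moment, and in particular
\begin{equation}\label{second}
 \sum_i d_i^2=O(n),
\end{equation}
which keeps the probability of simplicity away from $0$. The other central
limit theorems that we know for these statistics of $G(n,\dd)$ also lie within
the range \eqref{second}. See Riordan \cite{R} for the weakly supercritical
case, Janson \cite{Jsw} for a transfer by switchings, and Imai \cite{I} for
error bounds for isolated edges and $2$-stars.

Thus power laws with infinite variance, for example, have not been covered.
Janson \cite[Remark 2.4]{J} suggested that his results should survive without
\eqref{second}, and pointed out that other methods would be needed. Much is
known beyond \eqref{second} about the existence and first-order size of the
giant \cite{BoR,JPRR}, its diameter \cite{ARYap}, and connectivity
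\cite{GO,ARYuan}, but these results do not describe the fluctuations.

We confirm Janson's suggestion for tree components and for the giant, and we
remove the first moment condition as well. For tree components we need no
hypothesis at all: the count is asymptotically normal if and only if its
variance tends to infinity. The same criterion holds for the giant component
whenever the degree distribution has a supercritical limit. The number of edges
may be superlinear, and there may be vertices of linear degree. See
Section~\ref{Smain} for the statements.

The proof makes no comparison with the configuration model. Deleting the leaves
of $G(n,\dd)$ gives a model of monomer--dimer type. Its partition function has a
zero-free region that does not depend on $\dd$, and this bounds the cumulants of
the numbers of components that are stars. To reach other trees, we use the fact
that a tree together with a suitable number of isolated edges has the same
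degrees as a union of stars. Cumulants of component counts are governed by
finite differences of the logarithm of the number of graphs with given degrees,
so the bounds pass from stars to all trees. For the giant we subtract the small
components, as in \cite{BN,BR,J}, but the truncation needs new estimates.

\begin{remark}
Several tools are borrowed. Lemma~\ref{Lhalf} is a theorem of the
Heilmann--Lieb type \cite{HL}, of the kind developed by Ruelle \cite{Ru} and
Wagner \cite{W}; we prove it in the manner of Lieb and Sokal \cite{LS}. The
extraction of a coefficient in Lemma~\ref{Lzero} follows an idea of
Alimohammadi, Anari, Shiragur and Vuong \cite{AASV}. Zero-free regions are used
to bound correlations in \cite{AASV,CLV}, and to prove central limit theorems in
\cite{LPRS}. Lemma~\ref{Lferay} is a form of an equivalence due to F\'eray
\cite{F}. The coupling in Lemma~\ref{Lcouple} is a variant of that of Chen and
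Gu \cite{CG}; see also \cite{CCZ}. We include proofs of the versions we use.
\end{remark}

\section{Assumptions and notation}

\subsection{Some notation}
Graphs are simple. A graph $H$ has $|H|$ vertices, $e(H)$ edges, $\aut(H)$
automorphisms and $n_k(H)$ vertices of degree $k$. For the sequence $\dd$ we
write $n_k$ for the number of degrees equal to $k$, and $N:=\sum_i d_i$. A vertex
is a \emph{leaf} if it has degree $1$, and \emph{inner} if it has degree at
least $2$. The components of $G=G(n,\dd)$, by decreasing number of vertices, are
$\cC_1,\cC_2,\dots$

For a connected graph $H$ with at least one edge, $Z_H$ is the number of
components of $G$ isomorphic to $H$, and $m_H=m_H(\dd):=\E Z_H$. Let $\sS_k$ be
the star with $k\ge1$ edges, and abbreviate $Z_k:=Z_{\sS_k}$ and $m_k:=\E Z_k$.
Isolated edges play a special role, and we put
\[
 B:=Z_1,\qquad m=m(\dd):=\E B.
\]

We write $(x)_r$ for the falling factorial, $\kk_r(X)$ for the $r$th cumulant,
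and $\kk(X_1,\dots,X_r)$ for a mixed cumulant. A sequence $X_n$ is
\emph{asymptotically normal} if $(X_n-\E X_n)/\sqrt{\Var X_n}\dto N(0,1)$. The
positive constants $c$ and $C$ may change from line to line. In
Sections~\ref{Scum}--\ref{Strees} they depend only on the fixed small graphs,
degrees and orders of cumulants involved, and never on $\dd$.

\subsection{Adding and removing components}
The order of the degrees is immaterial, so we may identify $\dd$ with the vector
$(n_k)_k$ and define $\dd\pm H:=(n_k\pm n_k(H))_k$. Let $g(\dd)$ be the number of
graphs with degree sequence $\dd$, and let
\[
 w(\dd):=g(\dd)\Big/\prod_{k\ge1}n_k!.
\]
Both are $0$ if some $n_k<0$. If $\dd$ is graphical, then so is $\dd+H$.

Let $Z_{H_1,\dots,H_r}$ count the sequences of $r$ distinct components that are
isomorphic to $H_1,\dots,H_r$, respectively. Choosing these components first
gives, with $\dd':=\dd-\sum_iH_i$,
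\begin{equation}\label{palm}
 \E Z_{H_1,\dots,H_r}=\frac{w(\dd')}{w(\dd)\prod_i\aut(H_i)}.
\end{equation}
Moreover, the law of $G$ biased by $Z_{H_1,\dots,H_r}$ is, up to isomorphism,
that of the disjoint union of $H_1,\dots,H_r$ and a uniform graph with degree
sequence $\dd'$. In particular, if $m_H>0$, then
\begin{equation}\label{cov}
 \Cov(Z_H,Z_{H'})=m_H\bigl(\delta_{H,H'}+m_{H'}(\dd-H)-m_{H'}(\dd)\bigr).
\end{equation}

Counting leaves shows that every tree $T$ with an edge satisfies, as a vector of
degree counts,
\begin{equation}\label{stars}
 T=\sS_1+\sum_{v\in T\text{ inner}}\bigl(\sS_{d_T(v)}-\sS_1\bigr).
\end{equation}
For a connected unicyclic graph the same holds without the first term.

For an inner vertex $v$, let $M_v$ be the number of leaves adjacent to it. Take
an oriented isolated edge $pq$ and another oriented edge $xy$, and replace them
by $px$ and $qy$. Afterwards $p$ and $q$ are non-adjacent leaves without a common
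neighbour, and they determine the inverse operation. Hence
$2m(N-2)\le(n_1)_2-2m-\sum_v\E(M_v)_2$, that is,
\begin{equation}\label{mbound}
 m\le\frac{(n_1)_2-\sum_v\E(M_v)_2}{2(N-1)}\le\frac{n_1^2}{2N}.
\end{equation}

\subsection{Basic assumptions}
In asymptotic statements $\dd$ is a graphical sequence depending on $n$, and
$n\to\infty$, possibly along a subsequence. The following conditions are in
force only where we say so.
\begin{itemize}
\item[(A1)] There is a random variable $D$ with values in $\{0,1,\dots\}$ such
that $n_k/n\to p_k:=\P(D=k)$ for every $k$. We allow $\E D=\infty$.
\item[(A2)] $N/n\to\mu:=\E D$, and $0<\mu<\infty$.
\item[(A3)] $\E D(D-2)\in(0,\infty]$. This is the \emph{supercritical} case.
\end{itemize}
Together, (A1) and (A2) are the basic assumptions made in \cite{J} for the
multigraph.

\section{Main results}\label{Smain}

\subsection{Small components}

\begin{theorem}\label{T1}
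Let $T$ be a tree with at least one edge. The following hold for every graphical
degree sequence, with constants depending only on $T$ and $r$.
\begin{enumerate}
\item For every $r\ge2$,
\begin{equation}\label{t1}
 |\kk_r(Z_T)|\le C\,(1+\Var Z_T).
\end{equation}
\item If $T=\sS_1$, then $Z_T$ is distributed as a sum of independent Bernoulli
variables. Otherwise $c\,y_T-C\le\Var Z_T\le C\,y_T$, where
\[
 y_T:=\begin{cases}\min(m_k,\,n_k-m_k),&T=\sS_k,\ k\ge2,\\
 m_T,&T\text{ is not a star}.\end{cases}
\]
\end{enumerate}
Consequently, for any sequence of graphical degree sequences, $Z_T$ is
asymptotically normal if and only if $\Var Z_T\to\infty$.
\end{theorem}

Under (A1)--(A2) we can identify the joint limit. Following \cite{J}, and with
the convention $0\cdot\infty=0/0=0$, define
\begin{align*}
 \gl_H&:=\frac{\mu^{-e(H)}}{\aut(H)}\prod_{v\in H}p_{d_H(v)}\,d_H(v)!,\\
 \sigma_{T,T'}&:=\delta_{T,T'}\gl_T+\gl_T\gl_{T'}
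 \Bigl(\frac{2e(T)e(T')}{\mu}-\sum_k\frac{n_k(T)n_k(T')}{p_k}\Bigr).
\end{align*}
With a second moment condition added, the next result is contained in
\cite[Theorem 3.9]{J}.

\begin{theorem}\label{T2}
Assume \textup{(A1)--(A2)}. For trees $T$, we have $m_T/n\to\gl_T$, and the
variables $(Z_T-m_T)/\sqrt n$ converge in distribution to centred jointly normal
variables with covariances $\sigma_{T,T'}$. For connected unicyclic $H$,
$Z_H\dto\Po(\gl_H)$. For connected $H$ with more than one cycle, $Z_H\dto0$.
These limits hold jointly and with all mixed moments, and the Poisson limits are
independent of one another and of the normal limits.
\end{theorem}

In \cite{J} one may also centre by the expectation in the configuration model.
That part of the result does not extend.

\begin{example}
Let one vertex $v$ have degree $\lfloor n^{0.9}\rfloor$, let the other degrees be
bounded, and suppose that (A1)--(A2) hold with $p_1>0$. By
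\cite[Corollary 2]{GO}, a given leaf is adjacent to $v$ with probability
$(1+o(1))d_v/N$. Hence $\E(M_v)_2\ge cn^{1.8}$. The configuration model has on
average $(n_1)_2/(2(N-1))$ isolated edges, and \eqref{mbound} shows that $m$ is
smaller than this by at least $cn^{0.8}$.
\end{example}

\subsection{The giant component}
The next two theorems remove the moment conditions from
\cite[Theorems 3.16(ii) and 3.17(ii)]{J}. The scale of the fluctuations is set
by the expected number $m$ of isolated edges.

\begin{theorem}\label{TG}
Assume \textup{(A1)} and \textup{(A3)}. Then
\begin{equation}\label{tg}
 cm-C\le\Var|\cC_1|\le C(m+1),
\end{equation}
and $|\cC_1|$ is asymptotically normal if and only if $\Var|\cC_1|\to\infty$.

If \textup{(A2)} holds too, then $\Var|\cC_1|/n$ converges to the same constant
$\sigma^2$ as in the configuration model \cite{BN,J}, and $\sigma^2>0$ if and
only if $p_1>0$.
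\end{theorem}

\begin{theorem}\label{Tf}
Assume \textup{(A1)} and \textup{(A3)}. Let $f$ be a real function of unlabelled
connected graphs with $|f(H)|\le C|H|^a$ for some $a\ge0$, and let
$X:=\sum_{j\ge2}f(\cC_j)$.
\begin{enumerate}
\item $\Var X=O(m+1)$. If $m\to\infty$ and $\Var X/m\to s^2$, then
$(X-\E X)/\sqrt m\dto N(0,s^2)$.
\item If \textup{(A2)} holds too, then $\Var X/n\to\sigma_f^2$ and
$(X-\E X)/\sqrt n\dto N(0,\sigma_f^2)$, where
\[
 \sigma_f^2:=\lim_{J\to\infty}\sum_{2\le|T|,|T'|\le J}f(T)f(T')\sigma_{T,T'}.
\]
\end{enumerate}
\end{theorem}

Unlike Theorem~\ref{T1}, Theorem~\ref{TG} cannot hold for all degree sequences.

\begin{example}
Let $4\mid n$ and $\dd=(\Delta,\Delta,1,\dots,1)$ with $\Delta=n/4$. A direct
count, made in \cite{Jsw}, shows that the odds against an edge between the first
two vertices are $(n-2\Delta)/\Delta^2=8/n$. Thus $|\cC_1|$ takes only the values
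$2\Delta$ and $\Delta+1$, while $\Var|\cC_1|\sim n/2$.
\end{example}

\begin{remark}
We do not obtain rates of convergence, and without (A2) we give no asymptotic
formula for the variances in terms of the degrees. The counts of non-isolated
subgraphs in \cite[Theorem 3.10]{J} are not treated here; as shown in \cite{J},
they do need moment conditions.
\end{remark}

\section{Cumulants}\label{Scum}

Recall that a mixed moment is the sum, over all partitions of its factors, of
the products of the mixed cumulants of the blocks. For a function $F$ of degree
sequences, let $\Delta_HF(\dd):=F(\dd-H)-F(\dd)$.

\begin{lemma}\label{Lferay}
Let $H_1,\dots,H_r$ be connected graphs such that $\dd-\sum_iH_i$ is graphical.
For $I\subseteq\{1,\dots,r\}$ with $|I|\ge2$, put
$\omega(I):=\min_{i\in I}m_{H_i}\big/\prod_{i\in I}m_{H_i}$. Consider the two
families of bounds
\begin{align}
 |\kk(Z_{H_i}:i\in I)|&\le C\min_{i\in I}m_{H_i}&&(|I|\ge2),\label{fa}\\
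 \Bigl|\Bigl(\prod_{i\in I}\Delta_{H_i}\Bigr)\log w(\dd)\Bigr|&\le C\omega(I)
 &&(|I|\ge2).\label{fb}
\end{align}
If all $m_{H_i}$ exceed a constant depending on $C$ and $r$, then either family
implies the other, with a new constant depending on $C$ and $r$.
\end{lemma}

\begin{proof}
Form the factorial cumulants $\kk^!(I)$ from the factorial moments
$\E Z_{(H_i)_{i\in I}}$ by the usual moment--cumulant formula. The ordinary
cumulant in \eqref{fa} equals $\kk^!(I)$ plus a bounded number of terms
$\kk^!(I')$, where $I'\subsetneq I$ contains the same isomorphism types as $I$.
By induction, \eqref{fa} is therefore equivalent to $\beta(I)=O(\omega(I))$ for
all $I$, where $\beta(I):=\kk^!(I)/\prod_{i\in I}m_{H_i}$.

Write the difference in \eqref{fb} as $\log(1+\alpha(I))$. Since $\omega(I)$ is
small, \eqref{fb} is equivalent to $\alpha(I)=O(\omega(I))$. By \eqref{palm},
\[
 \frac{\E Z_{(H_i)_{i\in I}}}{\prod_{i\in I}m_{H_i}}
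 =\prod_{J\subseteq I,\ |J|\ge2}(1+\alpha(J)).
\]
Expand the product as a sum over hypergraphs on $I$ and split each hypergraph
into components. This shows that $\beta(I)$ is the sum of
$\prod_{J\in\mathcal H}\alpha(J)$ over all connected hypergraphs $\mathcal H$ on
$I$. We have $\omega(J)\omega(J')\le\omega(J\cup J')$ whenever
$J\cap J'\ne\emptyset$, so the bounds on $\alpha$ give those on $\beta$.

Conversely, the hypergraphs containing the edge $I$ contribute
$\alpha(I)\prod_{J\subsetneq I}(1+\alpha(J))$. By induction the last product is
at least $\frac12$, and the other hypergraphs contribute $O(\omega(I))$.
\end{proof}

\begin{lemma}\label{Lprod}
Suppose that $\E X_i\ge y$ and $|\kk_r(X_i)|\le C_r\E X_i$ for $i\le q$ and all
$r\ge2$. Let $U:=\prod_{i=1}^q(X_i-a_i)$, where the $a_i$ are fixed. If $y$ is
large enough, then $\E U>0$ and $\Var(U/\E U)\le C/y$.
\end{lemma}

\begin{proof}
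The moment--cumulant formula gives $\E(X_i-\E X_i)^{2q}\le C(\E X_i)^q$. By
H\"older's inequality, $\|U/\prod_i\E X_i-1\|_2\le Cy^{-1/2}$.
\end{proof}

\section{The main lemma}

For $k\ge2$ and $0\le i\le k$, let $Y_{k,i}$ be the number of vertices $v$ with
$d_v=k$ and $M_v=i$. Thus $Y_{k,k}=Z_k$. Let also
\[
 A:=\sum_vM_v=n_1-2B.
\]

\begin{lemma}\label{Lmain}
Let each of $X_1,\dots,X_r$ be one of the variables $A$, $B$ and $Y_{k,i}$ with
$k\le K$. Then, for every graphical degree sequence,
\[
 |\kk(X_1,\dots,X_r)|\le C\min_j\E X_j,
\]
where $C$ depends only on $K$ and $r$.
\end{lemma}

We begin with two results on zeros.

\begin{lemma}\label{Lhalf}
Let $V$ be a finite set, and let $Q_v$, $v\in V$, be non-zero complex
polynomials all of whose zeros have negative real part. Then, summing over all
graphs $\Gamma$ on $V$,
\[
 \sum_\Gamma\prod_{v\in V}Q_v^{(d_\Gamma(v))}(0)\ne0.
\]
\end{lemma}

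\begin{proof}
The sum is the value at $0$ of
$\prod_{\{u,v\}}(1+\partial_u\partial_v)\prod_vQ_v(x_v)$. For small $\eps>0$,
the polynomial $\prod_vQ_v(x_v)$ has no zeros in
$\Omega:=\{x:\Re x_v>-\eps\text{ for all }v\}$. It suffices to show that
$1+\partial_u\partial_v$ preserves this property.

Let $Q$ have no zeros in $\Omega$, and put $R:=\partial_vQ$. Factoring $Q$ in the
variable $x_v$ shows that $\Re(R/Q)\ge0$ in $\Omega$, with equality only where
$R=0$. By the minimum principle, either $R\equiv0$ or $\Re(R/Q)>0$ throughout
$\Omega$. In the latter case $R$ has no zeros in $\Omega$, so
$\Re(\partial_uR/R)\ge0$, and thus $\Re\bigl((Q+\partial_uR)/R\bigr)>0$.
\end{proof}

Now let $V$ be the set of inner vertices. Given complex weights $t$ and
$\phi_v(i)$, for $v\in V$ and $0\le i\le d_v$, define
\[
 F:=\sum_Gt^{B}\prod_{v\in V}\phi_v(M_v),\qquad
 q_v(x):=\sum_{i=0}^{d_v}\binom{d_v}i\phi_v(i)x^{d_v-i},
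\]
where $G$ ranges over the graphs with degree sequence $\dd$. Define also
\begin{equation}\label{Xi}
 \Xi(\gl):=\sum_\Gamma\prod_{v\in V}\phi_v(M_v)\frac{\gl^{M_v}}{M_v!},
 \qquad M_v=d_v-d_\Gamma(v),
\end{equation}
summing over the graphs $\Gamma$ on $V$ with all $M_v\ge0$. Since
$\sum_vM_v\equiv n_1\pmod2$, we may write $\Xi(\gl)=\gl^{n_1-2s}P(\gl^2)$, where
$s:=\lfloor n_1/2\rfloor$ and $P$ is a polynomial. Given $G[V]=\Gamma$, the
leaves can be attached in $n_1!/(2^BB!\prod_vM_v!)$ ways. Hence
\begin{equation}\label{F}
 F=n_1!\,[\gl^{n_1}]\,e^{t\gl^2/2}\,\Xi(\gl)
 =\frac{n_1!}{s!}\Bigl(\frac t2+\frac{d}{du}\Bigr)^sP(u)\Big|_{u=0}.
\end{equation}

\begin{lemma}\label{Lzero}
Let the weights depend analytically on a parameter in a connected open subset of
$\mathbb C^r$. Suppose that, for all values of the parameter, $\Re t>0$ and every
$q_v$ is a non-zero polynomial with all zeros in
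$\Sigma:=\{x:|\Im x|\le-\Re x\}$. Then $F$ vanishes either everywhere or
nowhere.
\end{lemma}

\begin{proof}
Let $\eta>0$. Change the weights so that each $q_v(x)$ becomes $q_v(x+\eta)$,
which moves its zeros into the interior of $\Sigma$. Denote the new $\Xi$ and
$P$ by $\Xi_\eta$ and $P_\eta$. If $|\arg\gl|<\pi/4$, then Lemma~\ref{Lhalf}
applies to $Q_v(x):=\gl^{d_v}q_v(x/\gl+\eta)/d_v!$ and gives
$\Xi_\eta(\gl)\ne0$. So $P_\eta$ has no zeros with $\Re u>0$.

The operator $t/2+d/du$ preserves this property, since the logarithmic
derivative of such a polynomial has non-negative real part for $\Re u>0$. Hence
$(t/2+d/du)^sP_\eta$ does not vanish at $u=\eta$, for any value of the
parameter. Let $\eta\to0$, and use \eqref{F} and Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lmain}]
By symmetry it suffices to prove the bound $C\E X_1$, and we may assume $r\ge2$.
Let $z=(z_2,\dots,z_r)$ range over a polydisc $\cD$ about $0$. Up to a factor not
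depending on $G$, we can write $\exp(\sum_jz_jX_j)$ as
$t^B\prod_v\phi_v(M_v)$, with $\phi_v\equiv1$ when $d_v>K$. Choose the radius of
$\cD$, depending only on $K$ and $r$, so that $|t-1|\le\frac12$ and
$|\phi_v(i)-1|\le3^{-d_v}$. For $x\notin\Sigma$ we have
$|1+x|\ge(1+|x|)\cos(3\pi/8)>(1+|x|)/3$, and so
\[
 |q_v(x)-(1+x)^{d_v}|\le3^{-d_v}(1+|x|)^{d_v}<|1+x|^{d_v}.
\]
Thus Lemma~\ref{Lzero} applies, and $F\ne0$ on $\cD$. Let
\[
 \langle X\rangle:=\E\bigl(Xe^{\sum z_jX_j}\bigr)\big/\E e^{\sum z_jX_j}.
\]
The cumulant equals $\partial_2\cdots\partial_r\langle X_1\rangle$ at $z=0$. By
Cauchy's estimate it is enough to show that
\begin{equation}\label{goal}
 |\langle X_1\rangle|\le C\E X_1\quad\text{on }\gamma\cD,
\end{equation}
for some $\gamma=\gamma(K,r)>0$.

\smallskip\noindent\emph{Case 1: $X_1=Y_{k,i}$.}
Fix a vertex $v$ of degree $k$, and let
\[
 F_j(z):=\sum_{G:\,M_v=j}t^B\prod_{u\ne v}\phi_u(M_u).
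\]
If $j$ is not in the support of $M_v$, then $F_j\equiv0$. Otherwise $F_j$ has no
zeros, by Lemma~\ref{Lzero} with $q_v$ replaced by $x^{k-j}$. Let $j<j'$ be
consecutive points of the support. Replacing $q_v$ instead by
$x^{k-j'}(x+y)^{j'-j}$, we find that
\[
 \tbinom kj^{-1}F_j+y^{j'-j}\tbinom k{j'}^{-1}F_{j'}\ne0\qquad\text{for all }y>0.
\]
Hence $F_{j'}/F_j$ omits $(-\infty,0]$, and its logarithm has imaginary part in
$(-\pi,\pi)$. By the Borel--Carath\'eodory inequality, applied on complex lines
through $0$, this logarithm is within $O(\gamma)$ of its value at $0$ on
$\gamma\cD$, for $\gamma\le\frac12$. For small $\gamma$ it follows that
\[
 \phi_v(j)F_j(z)=h(z)\P(M_v=j)(1+\eps_j(z)),\qquad|\eps_j(z)|\le\tfrac14,
\]
where $h(z)\ne0$ does not depend on $j$. Therefore
$|\langle\mathbf 1\{M_v=i\}\rangle|\le2\P(M_v=i)$. Summing over $v$ gives
\eqref{goal}.

\smallskip\noindent\emph{Case 2: $X_1=B$ or $X_1=A$.}
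Regard $t$ for a moment as an independent parameter. For each $z$, $F$ is a
polynomial in $t$, of degree $b\le n_1/2$ say, and Lemma~\ref{Lzero} shows that
its zeros $\tau$ satisfy $\Re\tau\le0$. Returning to $t=t(z)$, we have
\[
 \frac{\langle B\rangle}t=\sum_\tau\frac1{t-\tau},\qquad
 \frac{t\langle A\rangle}2=\Bigl(\frac{n_1}2-b\Bigr)t
 +\sum_{\tau\ne0}\Bigl(\frac1t-\frac1\tau\Bigr)^{-1}.
\]
Both are analytic functions of $z$ with non-negative real part. By
Carath\'eodory's inequality, each is bounded on $\frac12\cD$ by three times its
value at $0$. This gives \eqref{goal}.
\end{proof}

\begin{lemma}\label{Lreal}
If all $\phi_v\equiv1$, then all zeros of $P$ lie in $(-\infty,0]$. Moreover, $B$
is distributed as a sum of independent Bernoulli variables.
\end{lemma}

\begin{proof}
Lemma~\ref{Lhalf} with $Q_v(x)=(\gl+x)^{d_v}/d_v!$ shows that $\Xi(\gl)\ne0$ for
$\Re\gl>0$, which is the first claim. If $\Im t<0$, then $t/2+d/du$ preserves
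the property of having no zeros in the upper half-plane. Evaluate at
$u=\mathrm i\eta$ and let $\eta\downarrow0$. By \eqref{F} and Hurwitz's theorem,
$\E t^B\ne0$ for $\Im t<0$. So this probability generating function has only
real zeros.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{Strees}

\subsection{From stars to trees}
Let $\cK(T)$ be the set of degrees occurring in the tree $T$. Note that
$1\in\cK(T)$.

\begin{lemma}\label{Lsplice}
If $m_T>1$, then $m_k\ge c\,m_T$ for every $k\in\cK(T)$.
\end{lemma}

\begin{proof}
Let $\dd'$ be graphical with $e\ge1$ edges, and let $\dd'':=\dd'+\sS_l-\sS_1$
with $l\ge2$. We construct graphs with degree sequence $\dd''$ as follows. Attach
$l-2$ of the $n_1''$ leaves to a fixed vertex $v$ of degree $l$, choose a graph
with degree sequence $\dd'$ on the remaining vertices, and subdivide one of its
edges by $v$. No graph arises more than $\binom l2$ times, so
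$\binom l2g(\dd'')\ge e\binom{n_1''}{l-2}g(\dd')$. Since $n_l''\le e+1\le2e$,
this yields $w(\dd'')\ge w(\dd')/l!$.

If $m_T>1$, then $\dd-T$ is graphical with at least one edge. By \eqref{stars},
we reach $\dd-\sS_k$ from $\dd-T$ by a bounded number of such steps. Hence
$w(\dd-\sS_k)\ge c\,w(\dd-T)$, and the result follows from \eqref{palm}.
\end{proof}

\begin{lemma}\label{Ltrees}
\begin{enumerate}
\item Let $H_1,\dots,H_r$ be trees. If all $m_{H_i}$ are sufficiently large, then
$\dd-\sum_iH_i$ is graphical, and \eqref{fa} and \eqref{fb} hold.
\item Let $T$ be a tree, and let $H$ be a tree or a connected unicyclic graph. If
$\dd-H$ is graphical, then $|m_T(\dd-H)-m_T(\dd)|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{Lmain} and \eqref{cov},
\begin{equation}\label{lip}
 |m_l(\dd-\sS_k)-m_l(\dd)|\le C\qquad\text{whenever $\dd-\sS_k$ is graphical}.
\end{equation}
Fix a finite set $\cK$. Say that $\dd'$ is \emph{near} $\dd$ if it is obtained by
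a bounded number of additions and removals of stars $\sS_k$ with $k\in\cK$.
Suppose that $m_k(\dd)$ is large for all $k\in\cK$. A star $\sS_k$ can be removed
whenever $m_k>0$. So \eqref{lip} and induction show that every $\dd'$ near $\dd$
is graphical and has $m_k(\dd')=m_k(\dd)+O(1)$ for $k\in\cK$. Furthermore, by
\eqref{stars} and telescoping, if $\cK(T)\subseteq\cK$ then
\begin{equation}\label{tele}
 \Delta_TF(\dd)=\sum\pm\Delta_{\sS_k}F(\dd').
\end{equation}
Here the sum has a bounded number of terms, each with $k\in\cK(T)$ and with
$\dd'$ a fixed translate of $\dd$ that is near $\dd$.

(i): Take $\cK:=\bigcup_i\cK(H_i)$. The means $m_k$, $k\in\cK$, are large by
Lemma~\ref{Lsplice}. Lemmas~\ref{Lmain} and \ref{Lferay} give \eqref{fb} for
stars $\sS_{k_1},\dots,\sS_{k_r}$ with $k_i\in\cK(H_i)$, at every $\dd'$ near
$\dd$. Now $\omega(I)$ is non-increasing in each of the means, and
$m_{k_i}(\dd')\ge c\,m_{H_i}(\dd)$. Applying \eqref{tele} to each $\Delta_{H_i}$,
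we obtain \eqref{fb} for $H_1,\dots,H_r$. Lemma~\ref{Lferay} then gives
\eqref{fa}.

(ii): First let $H$ be a star, and put $y:=\max(m_T(\dd),m_T(\dd-H))$. We may
assume that $y$ is large. Take $\cK:=\cK(T)$. By Lemma~\ref{Lsplice} and
\eqref{lip}, for each $k\in\cK$ the values of $m_k$ near $\dd$ and near $\dd-H$
are at least $cy$ and differ by $O(1)$. By \eqref{palm} and \eqref{tele} with
$F=\log w$, $\log m_T(\dd)$ is a constant plus a bounded sum of terms
$\pm\log m_k(\dd')$. Hence $\log m_T(\dd-H)-\log m_T(\dd)=O(1/y)$, as required.

For general $H$, \eqref{stars} lets us pass from $\dd-H$ to $\dd$ by first adding
stars and then removing copies of $\sS_1$. All the intermediate sequences are
graphical, so the case of stars applies to each step.
\end{proof}

\subsection{A switching}\label{Sswitch}
Fix $k\ge2$ and write $Y_i:=Y_{k,i}$. Choose a vertex $v$ of degree $k$ with
$M_v=i<k$, an inner neighbour $u$ of $v$, and an oriented isolated edge $pq$.
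Replace $vu$ and $pq$ by $vp$ and $uq$. There are $2(k-i)Y_iB$ choices.

The inverse operation is specified by $(v,p,q)$, so it has at most
$(i+1)Y_{i+1}A$ choices. For $i=k-1$ it has exactly $kY_k(A-k)$. Thus, with
\[
 U:=kY_k(A-k),\qquad U':=2Y_{k-1}B,
\]
we have $\E U=\E U'$ and, for every function $X$ of the graph,
\begin{equation}\label{swcov}
 \Cov(U-U',X)=\frac1{g(\dd)}\sum_{G\to G'}\bigl(X(G')-X(G)\bigr),
\end{equation}
summing over all switchings with $i=k-1$. By Lemma~\ref{Lmain}, the covariances
of $Y_i$ with $A$ and $B$ are $O(\E Y_i)$. The counts above therefore give
\begin{align}
 2(m+O(1))\E Y_i&\le k(\E A+O(1))\E Y_{i+1},\qquad 0\le i<k,\label{sw1}\\
 2(m+O(1))\E Y_{k-1}&=k(\E A+O(1))\,m_k.\label{sw2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Case 1: $T=\sS_1$.} Use Lemma~\ref{Lreal}, and note that
$|\kk_r|\le C\kk_2$ for Bernoulli variables when $r\ge2$.

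\smallskip\noindent\emph{Case 2: $T=\sS_k$ with $k\ge2$.}
Since $Z_k=Y_k=n_k-\sum_{i<k}Y_i$, Lemma~\ref{Lmain} gives
$|\kk_r(Z_k)|\le Cy_T$ for $r\ge2$. It remains to show that $\Var Z_k\ge cy_T$
when $y_T$ is large.

We have $\E A\ge km_k$, and $m\ge cm_k$ by Lemma~\ref{Lsplice}. If $\E A\ge m$,
then \eqref{sw2} gives $\E Y_{k-1}\ge cm_k$. If $\E A<m$, then \eqref{sw1} gives
$\E Y_i\le C\E Y_{i+1}$, and hence $n_k-m_k\le C\E Y_{k-1}$. In both cases,
$Y_k$, $A$, $Y_{k-1}$ and $B$ all have means at least $cy_T$. By
Lemma~\ref{Lprod}, $\Var(U-U')\le C(\E U)^2/y_T$.

Every switching in \eqref{swcov} increases $Z_k$ by at least $1$, so
$\Cov(U-U',Z_k)\ge\E U$. The Cauchy--Schwarz inequality now yields
$\Var Z_k\ge cy_T$.

\smallskip\noindent\emph{Case 3: $T$ is not a star.}
By \eqref{cov} and Lemma~\ref{Ltrees}(ii), $\Var Z_T\le Cm_T$. If $m_T$ is
bounded, then so are all moments of $Z_T$, since a non-zero factorial moment
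$\E(Z_T)_r$ equals $\prod_{j<r}m_T(\dd-jT)$. So suppose that $m_T$ is large. Then
$|\kk_r(Z_T)|\le Cm_T$ by Lemma~\ref{Ltrees}(i), and it remains to show that
$\Var Z_T\ge cm_T$.

Let $T$ have $\ell\ge2$ inner vertices, and put
\[
 U_1:=Z_T\,(B)_{\ell-1},\qquad U_2:=\prod_{k\ge2}(Z_k)_{n_k(T)}.
\]
By \eqref{stars}, removing the components counted by $U_1$ or by $U_2$ leaves the
same degree sequence $\dd'$. Hence the mean of $Z_T$ is $1+m_T(\dd')$ under the
law biased by $U_1$, and $m_T(\dd')$ under the law biased by $U_2$. In other
words,
\[
 \Cov\Bigl(\frac{U_1}{\E U_1}-\frac{U_2}{\E U_2},\,Z_T\Bigr)=1.
\]
The first variable has variance $O(1/m_T)$, by Lemmas~\ref{Lprod}, \ref{Lmain}
and \ref{Lsplice}. So $\Var Z_T\ge cm_T$.

\smallskip
Finally, if $\Var Z_T\to\infty$, then \eqref{t1} shows that all cumulants of order
at least $3$ of the standardized variable tend to $0$, which gives asymptotic
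normality. Conversely, an integer-valued sequence whose variances are bounded
along a subsequence is not asymptotically normal.
\end{proof}

\section{Means and variances}

\begin{proof}[Proof of Theorem~\ref{T2}]
We use the following case of a result of Gao and Ohapkin \cite[Corollary 5]{GO}.
Let $d_{\max}:=\max_id_i$, and suppose that the $d_{\max}$ largest degrees have
sum $o(N)$. Place a fixed graph $H$ on vertices with $d_v=d_H(v)$. Then $G$
contains this copy with probability $(1+o(1))N^{-e(H)}\prod_{v\in H}d_v!$.

Under (A1)--(A2) the degrees are uniformly integrable, so any $o(n)$ of them have
sum $o(n)$, and the hypothesis holds. Thus, for connected $H_1,\dots,H_r$,
\begin{equation}\label{first}
 \E Z_{H_1,\dots,H_r}=n^{\sum_i(|H_i|-e(H_i))}\Bigl(\prod_i\gl_{H_i}+o(1)\Bigr).
\end{equation}
In particular $m_T/n\to\gl_T$ for trees, and $Z_H\to0$ in every $L^p$ if $H$ has
more than one cycle.

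If $\gl_T=0$, then Theorem~\ref{T1} shows that $(Z_T-m_T)/\sqrt n\to0$ in every
$L^p$. For trees with $\gl_T>0$, all mixed cumulants are $O(n)$ by
Lemma~\ref{Ltrees}(i). So the joint normal limit, with moments, follows once we
have found the covariances.

Let $\gl_T,\gl_{T'}>0$ and $h(j):=\log m_{T'}(\dd-jT)$. If $j/n\to x$, with
$x\ge0$ small, then $\dd-jT$ again satisfies (A1)--(A2), with another limit
distribution. Applying \eqref{first} to it gives
\begin{equation}\label{hlim}
 h(j)-h(0)\to\sum_{k\in\cK(T')}n_k(T')\log\Bigl(1-\frac{xn_k(T)}{p_k}\Bigr)
 -e(T')\log\Bigl(1-\frac{2xe(T)}\mu\Bigr).
\end{equation}
By considering subsequences, we also see that $m_T(\dd-jT)$ and $m_{T'}(\dd-jT)$
are at least $cn$, uniformly for $j\le cn$. The second differences of $h$ are
values of $\Delta_T\Delta_T\Delta_{T'}\log w$, so they are $O(n^{-2})$ in this
range by Lemma~\ref{Ltrees}(i). Hence, for small $x>0$ and $j=\lfloor xn\rfloor$,
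\[
 n\bigl(h(1)-h(0)\bigr)=\frac nj\bigl(h(j)-h(0)\bigr)+O(x).
\]
Let $n\to\infty$ and then $x\to0$. By \eqref{hlim},
\[
 n\bigl(h(1)-h(0)\bigr)\to\frac{2e(T)e(T')}\mu-\sum_k\frac{n_k(T)n_k(T')}{p_k},
\]
and \eqref{cov} gives $\Cov(Z_T,Z_{T'})/n\to\sigma_{T,T'}$.

Finally, let $H_1,\dots,H_r$ be unicyclic, and let $\Pi$ be a polynomial in the
normalized tree counts. Biasing by $Z_{H_1,\dots,H_r}$ replaces $\dd$ by
$\dd-\sum_iH_i$. This preserves (A1)--(A2) with the same $D$, and it changes each
$m_T$ by $O(1)$, by Lemma~\ref{Ltrees}(ii). With \eqref{first} we get
\[
 \E\bigl(Z_{H_1,\dots,H_r}\Pi\bigr)=\Bigl(\prod_i\gl_{H_i}\Bigr)\E\Pi+o(1).
\]
So all mixed moments converge to those of the stated limit, which is determined
by its moments.
\end{proof}

\section{Removing large trees}\label{Slarge}

The constants obtained so far grow too fast with $T$ to be summed over all trees.
Here we prove a second-order estimate with polynomial dependence, again for all
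degree sequences.

Fix $\gl>0$. For a vector $a=(a_v)_{v\in V}$ of non-negative integers, define
$\Xi_a(\gl)$ by \eqref{Xi} with $\phi_v\equiv1$ and with $a_v$ in place of $d_v$.
A vertex with $a_v=0$ may be ignored. Normalizing the terms of this sum gives a
random graph $\Gamma$ and a random vector $M=(M_v)$. Let $L_a$ be $\sum_vM_v$
plus twice an independent $\Po(\gl^2/2)$ variable. When $a$ lists the inner
degrees of $\dd$, \eqref{F} says that
\begin{equation}\label{gL}
 g(\dd)=n_1!\,\gl^{-n_1}e^{\gl^2/2}\,\Xi_a(\gl)\P(L_a=n_1).
\end{equation}
For graphical $\dd$, this and \eqref{palm} give
\begin{equation}\label{mL}
 2m(\dd)=\gl^2\,\frac{\P(L_a=n_1-2)}{\P(L_a=n_1)}.
\end{equation}

By Lemma~\ref{Lreal}, $\xi:=\lfloor L_a/2\rfloor$ is a Poisson variable plus
independent Bernoulli variables. We need two standard facts about such sums.

The first is Darroch's theorem \cite{D} that every mode is within $1$ of the
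mean; the Poisson term is handled by binomial approximation. If
$\gl^2=2m(\dd)>0$, then \eqref{mL} and log-concavity show that $n_1-2$ and $n_1$
are both modes of $L_a$. Hence
\begin{equation}\label{darroch}
 n_1-2\le\E L_a\le n_1\qquad\text{when }\gl^2=2m(\dd).
\end{equation}

The second is a local limit theorem. Let $\tau^2:=\Var\xi\ge1$, and let $x$ be an
integer with $|x-\E\xi|\le h$, where $h\ge1$. Then
\begin{equation}\label{llt}
 \P(\xi=x)=(2\pi\tau^2)^{-1/2}\bigl(1+O(h^2/\tau^2)\bigr).
\end{equation}
If moreover $h=O(1)$ and $\tau\to\infty$, then
\begin{equation}\label{llt2}
 \P(\xi=x+1)-2\P(\xi=x)+\P(\xi=x-1)\sim-(2\pi)^{-1/2}\tau^{-3}.
\end{equation}
Indeed, the characteristic function of $\xi-x$ has modulus at most
$e^{-\tau^2(1-\cos\theta)}$. For $|\theta|\le1$, its modulus is
$\exp(-\tau^2\theta^2/2+O(\tau^2\theta^4))$ and its argument is
$O(h|\theta|+\tau^2|\theta|^3)$. Its real part is therefore
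\[
 e^{-\tau^2\theta^2/2}
 +O\bigl((h^2\theta^2+\tau^2\theta^4+\tau^4\theta^6)e^{-c\tau^2\theta^2}\bigr).
\]
Fourier inversion gives \eqref{llt}, and inserting the factor $2\cos\theta-2$
gives \eqref{llt2}.

\begin{lemma}\label{Lcouple}
Let $a'$ be obtained from $a$ by decreasing one coordinate by $1$.
\begin{enumerate}
\item The means of $L_a$ and $L_{a'}$ differ by at most an absolute constant, and
so do their variances.
\item Let $R_k(a)$ be the factor by which $\Xi_a(\gl)$ is multiplied when a new
coordinate $k$ is appended to $a$. Then $|\log R_k(a)-\log R_k(a')|\le k/\gl^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a'=a-e_v$, where $e_v$ is a unit vector.

(i): For $\Re\zeta>0$ and $y\ge0$, the polynomial
$(\zeta+x)^{a_v}/a_v!+y(\zeta+x)^{a_v-1}/(a_v-1)!$ has its zeros in the open left
half-plane. By Lemma~\ref{Lhalf}, $\Xi_a(\zeta)/\Xi_{a'}(\zeta)$ therefore omits
$(-\infty,0]$. Put $\zeta=\gl e^s$. The logarithm of the ratio has bounded
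imaginary part for $|s|<\pi/2$, so its first two derivatives at $s=0$ are
bounded. These derivatives are the two differences in question.

(ii): We first couple the graphs $\Gamma,\Gamma'$ belonging to $a,a'$ so that
their vectors $M,M'$ differ by exactly one unit vector. To do so, allow more
generally only edges from a given set $E$ of pairs, and use induction on $|E|$.

Give $v$ a total of $a_v$ slots, one for each edge of $\Gamma$ at $v$ and $M_v$
empty ones, and pick a slot at random. Given that it is empty, $\Gamma$ has the
law for $(E,a')$, and we take $\Gamma'=\Gamma$. Given that it holds the edge
$vu$, the graph $\Gamma-vu$ has the law for $(E\setminus\{vu\},a'-e_u)$. In this
case reveal, independently, whether $vu\in\Gamma'$. The rest of $\Gamma'$ then
has the law for $(E\setminus\{vu\},a'-e_u-e_v)$ or $(E\setminus\{vu\},a')$. Both
differ by a unit vector from the parameters of $\Gamma-vu$, and passing to the
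reduced parameters does not change $M$ or $M'$. So the induction hypothesis
completes the coupling.

Next, sum over the possible neighbourhoods of the new vertex. This gives
\[
 R_k(a)=\E\varphi(M),\qquad
 \varphi(M):=\sum_{i=0}^k\frac{\gl^{k-2i}}{(k-i)!}\,\mathsf e_i(M),
\]
where $\mathsf e_i$ is the $i$th elementary symmetric polynomial. Since
$0\le\mathsf e_i(M+e_u)-\mathsf e_i(M)\le\mathsf e_{i-1}(M)$, we have
$\varphi(M)\le\varphi(M+e_u)\le(1+k/\gl^2)\varphi(M)$. Now use the coupling.
\end{proof}

\begin{lemma}\label{Lratio}
Let $H$ and $H'$ be trees with $e(H)+e(H')\le h$, such that $\dd-H-H'$ has no
negative entry. Suppose that one of $\dd$, $\dd-H$, $\dd-H'$ and $\dd-H-H'$, say
$\dd^0$, is graphical with $m^0:=m(\dd^0)\ge C_0h^2$. Then all four are
graphical, and
\begin{equation}\label{ratio}
 \frac{g(\dd)\,g(\dd-H-H')}{g(\dd-H)\,g(\dd-H')}=1+O\Bigl(\frac{h^2}{m^0}\Bigr).
\end{equation}
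Furthermore, whenever $\dd-H$ is graphical,
\begin{equation}\label{mremove}
 m(\dd-H)\le2m(\dd)+Ce(H)^2.
\end{equation}
The constants here, including $C_0$, are absolute.
\end{lemma}

\begin{proof}
Apply \eqref{gL} to all four sequences with the same $\gl^2:=2m^0$. The powers of
$\gl$ and the exponentials cancel in \eqref{ratio}. Each sequence has at least
$m^0$ leaves, so the factorials contribute $1+O(h^2/m^0)$. So do the factors
$\Xi_a(\gl)$: append the inner vertices of $H'$ one by one, and apply
Lemma~\ref{Lcouple}(ii) at most $2h$ times to each.

By \eqref{darroch} and Lemma~\ref{Lcouple}(i), each of the four variables $L_a$
has mean within $O(h)$ of the corresponding number of leaves. Their variances are
at least $2\gl^2$ and differ by $O(h)$. By \eqref{llt}, the four probabilities are
positive and agree up to factors $1+O(h^2/m^0)$. This proves \eqref{ratio}.

For \eqref{mremove}, we may assume that $m(\dd-H)\ge Ce(H)^2$ with $C$ large.
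Take $H'=\sS_1$ and $\dd^0=\dd-H$. Since $2m(\dd)=(n_1)_2\,g(\dd-\sS_1)/g(\dd)$,
the quotient $m(\dd-H)/m(\dd)$ is at most the left side of \eqref{ratio}, and
hence at most $2$.
\end{proof}

\begin{lemma}\label{Lrho}
Suppose that $m\to\infty$. There are numbers $\rho=\rho(\dd)\ge1$ such that, for
each fixed tree $T$ and every integer $s\ge1$,
\begin{gather}
 \Var B=m\bigl(1-1/\rho+o(1)\bigr),\qquad
 \Cov(B,Z_T)=\delta_{T,\sS_1}m+O(m_T/\rho),\label{rho1}\\
 \rho\ge\frac{2(s-1)(N+2s)}{(n_1+2s)^2}.\label{rho2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\chi(u)$ be $\E L_a$ when $\gl^2=u$. By Lemma~\ref{Lreal}, $\chi(u)$ is a
constant plus $u+2\sum_iu/(u+r_i)$, with all $r_i>0$. So $\chi$ is concave and
$\rho:=\chi'(2m)\ge1$. Take $\gl^2=2m$. Then $\Var L_a=2\gl^2\chi'(\gl^2)$, and
thus $\tau^2=\rho m$.

We have $\P(L_a=n_1-2)=\P(L_a=n_1)$. Hence \eqref{mL}, \eqref{llt} and
\eqref{llt2} give $m(\dd-\sS_1)=m\bigl(1-(1+o(1))\tau^{-2}\bigr)$. Similarly, if
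$m_T>0$, then \eqref{mL}, \eqref{llt} and Lemma~\ref{Lcouple}(i) give
$m(\dd-T)=m\bigl(1+O(\tau^{-2})\bigr)$. Now \eqref{rho1} follows from
\eqref{cov}.

Let $m':=m(\dd+s\sS_1)$. By \eqref{darroch} and concavity,
\[
 n_1+2s-2\le\chi(2m')\le\chi(2m)+2\rho m'\le n_1+2\rho m'.
\]
Bounding $m'$ by \eqref{mbound} gives \eqref{rho2}.
\end{proof}

\section{Proof of Theorem~\ref{Tf}}

From now on we assume (A1) and (A3), and $n$ is large. Constants may depend on
the distribution of $D$. By (A3), we can fix $k_0\ge3$ with $p_{k_0}>0$.

\subsection{Components of intermediate size}

\begin{lemma}\label{Lsmall}
There are $z<1$ and $\eps>0$ such that the following hold for $2\le j\le\eps n$.
\begin{enumerate}
\item A given non-isolated vertex lies in a tree component of order at most
$\eps n$ with probability at most $z$.
\item The expected number of tree components of order $j$ is at most $Cme^{-cj}$.
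\item The expected number of other components of order $j$ is at most $Ce^{-cj}$.
\item For $b\le\eps n$, the expected number of connected sets of $j$ vertices with
exactly $b$ outgoing edges is at most $Cn(Cn^3)^be^{-cj}$.
\end{enumerate}
The same bounds hold, uniformly, for all graphical $\dd-H$ with $|H|\le\log^2n$,
with $m(\dd-H)$ in place of $m$.
\end{lemma}

\begin{proof}
By monotone convergence, $\sum_kkp_k(z-z^{k-1})/(1-z)\to\E D(D-2)>0$ as
$z\uparrow1$. We can therefore choose $z,\theta\in(0,1)$, $K\ge k_0$ and
$\eta\in(0,1)$ such that, with $\mu_K:=\sum_{k\le K}kp_k$,
\begin{equation}\label{choice}
 \sum_{k\ge1}k(p_k+2\eta)z^{k-1}\le\theta z(\mu_K-\eta).
\end{equation}
Put $\Lambda:=(\mu_K-\eta)n$. We will use only that
$\sup_k|n_k/n-p_k|\to0$, so the last assertion of the lemma needs no separate
proof.

\smallskip\noindent\emph{Step 1: A sum over trees.}
For a tree $T$ on a subset of $\{1,\dots,n\}$, let $t_v$ be the degree of $v$ in
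$T$. Let $\alpha_v(t):=\mathbf 1\{t=d_v\}+\eta$. We claim that, for every vertex
$o$ and every $t\ge1$,
\begin{equation}\label{treesum}
 \sum_{T\ni o,\ t_o=t}(\theta\Lambda)^{-e(T)}\,t!\prod_{v\ne o}t_v!\,\alpha_v(t_v)
 \le z^t.
\end{equation}
Rooted at $o$, the tree $T$ has $t!\prod_{v\ne o}(t_v-1)!$ plane orderings. Also
$\sum_v\alpha_v(k)\le(p_k+2\eta)n$. So the left side is at most the total weight
of the unlabelled plane trees with root degree $t$, where a non-root vertex of
degree $k$ has weight $\pi_k:=k(p_k+2\eta)n/(\theta\Lambda)$. By \eqref{choice},
$\sum_k\pi_kz^{k-1}\le z$. Induction on the height shows that the possible
branches at a child of the root have total weight at most $z$. This proves
\eqref{treesum}.

\smallskip\noindent\emph{Step 2: Dissolving edges.}
Let $W$ be a set of at most $\eps n$ vertices. Let $G_0$ be a graph in which every
$v\notin W$ has degree $d_v$, and at most $\eps n$ edges leave $W$. Let $E_1$ and
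$E_2$ be sets of arcs on $W$, loops allowed. Suppose that the arcs within each set
have distinct tails, and that no tail has a neighbour outside $W$ in $G_0$. To
\emph{dissolve} an arc from $u$ to $v$, choose an oriented edge $xy$ of $G_0-W$
and replace it by $uy$ and $vx$. We claim that, for small $\eps$, there are at
least
\begin{equation}\label{dissolve}
 \Lambda^{|E_1|}(cn)^{|E_2|}
\end{equation}
ways to dissolve all the arcs and obtain a simple graph.

Require that each $x$ has degree at most $K$, has no neighbour in $W$, and lies on
no other chosen edge. Require also that two arcs with the same tail receive
different vertices $y$. Then the result is simple. Treat $E_1$ first. Each earlier
choice excludes at most $3K$ oriented edges, so every arc has at least
$\sum_{k\le K}kn_k-5K\eps n\ge\Lambda$ choices. For an arc in $E_2$, take
$x\notin W$ of degree $k_0$, not on an earlier edge, and adjacent neither to $W$
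nor to an earlier $x$. There are at least $cn$ such vertices, and each has an
admissible neighbour $y$. This proves the claim.

Now fix $W$, the arcs, and the edges of $G_0$ leaving $W$. Then $G_0$ and the
choices can be recovered from the resulting graph in at most
$\prod_{v\in W}\delta_v!$ ways, where $\delta_v$ is the number of ends of arcs at
$v$. Indeed, it suffices to assign the new edges at each $v$ to these ends.

\smallskip\noindent\emph{Step 3: Tree components.}
Let $T$ be a tree of order $j$ with $t_v=d_v$ for all its vertices. If $T$ is a
component of $G$, take $W=V(T)$, delete the edges of $T$, and dissolve them,
oriented towards a root. By Step 2, $T$ is a component with probability at most
$\Lambda^{-e(T)}\prod_vt_v!$. Now (i) follows from \eqref{treesum}.

For (ii) we may assume $j\ge3$. Let $p\ne q$ be leaves of $T$, with neighbours
$p',q'$. This time dissolve the edges of $T-p-q$, oriented towards $p'$, together
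with an arc from $p'$ to $q'$. The tails are distinct, and the result has degree
sequence $\dd-\sS_1$ once $p$ and $q$ are discarded. Since
$g(\dd-\sS_1)/g(\dd)=2m/(n_1)_2$, we get
\[
 \P(T\text{ is a component})\le\frac{2m\Lambda}{(n_1)_2}\,
 \Lambda^{-e(T)}\prod_vt_v!.
\]
For fixed $p$ and $q$, sum over $T$ as in Step 1, with root $p$. Prescribing that
one of the at most $j$ leaves has label $q$ multiplies the bound by at most
$j/(2\eta n)$. Summing over the $(n_1)_2$ pairs $(p,q)$ gives at most
$Cmj\theta^j$, which proves (ii).

\smallskip\noindent\emph{Step 4: Other connected sets.}
Let $W$ be a connected set of $j$ vertices with $b$ outgoing edges. Call their
endpoints in $W$ \emph{boundary} vertices. Choose a spanning tree $T$ of $G[W]$,
oriented towards one of its leaves $o$. Let $E_1$ consist of those arcs of $T$
whose tails are not boundary vertices, so $|E_1|\ge j-1-b$.

Construct $E_2$ greedily. As long as some non-boundary vertex $v$ with $t_v<d_v$
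meets no arc of $E_2$, add an edge at $v$ that is not in $T$, with tail $v$. If
$|E_2|=s$, then $s\le j$, and at most $2s+b$ vertices have $t_v\ne d_v$. Hence
$1\le\eta^{-2s-b}\prod_{v\ne o}\alpha_v(t_v)$.

Let $s_v$ be the degree of $v$ in $E_2$. By Step 2, given $T$, $o$, $E_2$ and the
outgoing edges, the probability that they occur in this way is at most
\[
 \Lambda^{-(j-1-b)}(cn)^{-s}\prod_v(t_v+s_v)!.
\]
List the $2s$ ends of the arcs one at a time, and use $\sum_v(t_v+1)=3j-2$. This
gives
\[
 \sum_{|E_2|=s}\prod_v\frac{(t_v+s_v)!}{t_v!}
 \le\frac1{s!}\prod_{i=0}^{2s-1}(3j-2+i)\le\frac{(5j)^{2s}}{s!}.
\]
There are at most $n$ choices of $o$ and $n^{2b}$ choices of the outgoing edges.
By \eqref{treesum}, the expected number of sets $W$ is thus at most
\[
 n\theta^{j-1}(Cn^3)^b\sum_s\frac{(Cj^2/n)^s}{s!},
\]
where $C$ does not depend on $\eps$. The sum is at most $e^{C\eps j}$, which
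proves (iv) for small $\eps$. For a component with a cycle we have $b=0$ and
$s\ge1$. The sum is then at most $C(j^2/n)e^{C\eps j}$, which proves (iii).
\end{proof}

\subsection{Uniqueness of the giant}

\begin{lemma}\label{Lunique}
For every fixed $r$, the probability that two components have more than $\log^2n$
vertices is $O(n^{-r})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lsmall}, it suffices to consider two components $\cC,\cC'$ of order
greater than $\eps n$. We may also assume that every connected set of order
between $n^{0.9}$ and $2n^{0.9}$ has more than $n^{0.85}$ outgoing edges.

Fix a large integer $t$. Choose distinct edges $a_ib_i$ outside $\cC'$ and
distinct edges $x_iy_i$ in $\cC'$, for $1\le i\le t$. Replace them by $a_ix_i$ and
$b_iy_i$. The new graph $G'$ is simple if the new edges are distinct, which will
be so in each case below.

Given $G'$ and the list of pairs $(a_i,x_i)$, there are only $O(n^t)$
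possibilities for the pairs $(b_i,y_i)$. Indeed, these pairs form an edge cut of
$G'$ with the edges $a_ix_i$ deleted, and a cut is determined by its intersection
with a fixed maximal spanning forest.

Call a vertex a \emph{hub} if its degree is at least $n^{0.8}$, and let $R$ be the
set of vertices of degree $k_0$. Up to exchanging $\cC$ and $\cC'$, there are
three cases. In each we fix vertices $v\in\cC$ and $v'\in\cC'$, at the cost of a
factor $n^2$.

\smallskip\noindent\emph{Case 1: $\cC$ has no hub.}
Run a breadth-first search from $v$, revealing all neighbours of one vertex at a
time, until at least $n^{0.9}$ vertices have been found. Call this set $W$. If
$\cC'$ has a hub, let $v'$ be one and put $W':=\{v'\}$. Otherwise define $W'$ from
$v'$ in the same way as $W$.

Choose vertex-disjoint edges $a_ib_i$ leaving $W$, with $a_i\in W$, and distinct
edges $x_iy_i$ leaving $W'$, with $x_i\in W'$. There are at least $cn^{1.65t}$
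choices. The searches have the same outcome in $G'$, where the $a_ix_i$ are
exactly the edges between $W$ and $W'$. So this case has probability
$O(n^{2-0.65t})$.

\smallskip\noindent\emph{Case 2: $v$ and $v'$ are hubs, and $v$ has at least
$n^{0.6}$ neighbours in $R$.}
Let the $a_i$ be distinct, pairwise non-adjacent neighbours of $v$ in $R$, and
choose $b_i\ne v$. Let $x_i=v'$, and let the $y_i$ be distinct. There are at least
$cn^{1.4t}$ choices. In $G'$, the $a_i$ are exactly the common neighbours of $v$
and $v'$. So this case has probability $O(n^{2-0.4t})$.

\smallskip\noindent\emph{Case 3: $v$ and $v'$ are hubs, and both have fewer than
$n^{0.6}$ neighbours in $R$.}
By symmetry, assume that at least half of $R$ lies outside $\cC'$. Let the $a_i$ be
distinct, pairwise non-adjacent vertices of $R\setminus\cC'$. Let $x_i=v'$, and
let the $y_i$ be distinct. There are at least $cn^{1.8t}$ choices. In $G'$, the
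$a_i$ are among the at most $n^{0.6}+t$ neighbours of $v'$ in $R$. So this case
has probability $O(n^{2-0.2t})$.

\smallskip
Since $t$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Truncation}

\begin{proof}[Proof of Theorem~\ref{Tf}]
For $2\le j\le\log^2n$, let $X_j:=\sum_{|T|=j}f(T)Z_T$, summing over trees, and
let $X_{\le J}:=\sum_{j=2}^JX_j$. Let $X^\circ$ be the sum of $f$ over the
components of order at most $\log^2n$ that contain a cycle. We claim that
\begin{equation}\label{varj}
 \Var X_j\le Cme^{-cj},\qquad\E(X^\circ)^2\le C.
\end{equation}
To prove this we may assume $f\ge0$. By Lemma~\ref{Lsmall},
$\E X_j\le Cme^{-cj}$.

Suppose first that $m\ge4C_0j^2$. Two distinct trees that share a vertex cannot
both be components. For two disjoint trees, \eqref{ratio} compares the probability
that both are components with the product of the two probabilities. Hence
\[
 \Var X_j\le Cj^a\E X_j+Cj^2(\E X_j)^2/m\le Cme^{-cj}.
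\]
If instead $m<4C_0j^2$, then $m(\dd-T)\le Cj^2$ for $|T|=j$ by \eqref{mremove}.
Conditioning on one component and applying Lemma~\ref{Lsmall}(ii) to $\dd-T$, we
get
\[
 \E X_j^2\le Cj^a(1+j^2e^{-cj})\E X_j\le Cme^{-cj}.
\]
The same conditioning with Lemma~\ref{Lsmall}(iii) bounds $\E(X^\circ)^2$. This
proves \eqref{varj}.

Apply \eqref{varj} and Lemma~\ref{Lsmall} with $f(H)=|H|$. The number of
non-isolated vertices in components of order at most $\log^2n$ has mean at most
$z(n-n_0)+O(1)$ and variance $O(n)$. Since $n-n_0\ge cn$, Chebyshev's inequality
shows that a larger component exists with probability $1-O(1/n)$.

Return to general $f$, and consider the difference between $X$ and the sum of $f$
over all components of order at most $\log^2n$. It is $0$ if there is exactly one
larger component, $O(\log^{2a}n)$ if there is none, and always $O(n^{a+1})$. By
Lemma~\ref{Lunique}, it tends to $0$ in $L^2$. The isolated vertices contribute a
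constant. So \eqref{varj} and Minkowski's inequality give, for each fixed $J\ge1$
and large $n$,
\begin{equation}\label{trunc}
 \bigl(\Var(X-X_{\le J})\bigr)^{1/2}\le C\sqrt m\,e^{-cJ}+C.
\end{equation}
The case $J=1$ shows that $\Var X=O(m+1)$.

Suppose that $m\to\infty$ and $\Var X/m\to s^2$. Every subsequence has a further
subsequence along which each $m_T$ is bounded or tends to infinity, and each
$\Var X_{\le J}/m$ has a limit $s_J^2$. Trees with bounded means have bounded
variances, by Theorem~\ref{T1}, and may be ignored. For the other trees, all mixed
cumulants are $O(m)$ by Lemmas~\ref{Lsplice} and \ref{Ltrees}. Hence
$(X_{\le J}-\E X_{\le J})/\sqrt m\dto N(0,s_J^2)$. By \eqref{trunc}, $s_J\to s$,
and letting $J\to\infty$ proves (i); see \cite[Theorem 4.2]{Bi}.

Part (ii) follows in the same way from Theorem~\ref{T2} and \eqref{trunc}, since
$m\le n$.
\end{proof}

\section{The variance of the giant}

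\begin{proof}[Proof of Theorem~\ref{TG}]
Take $f(H)=|H|$, so that $X=n-|\cC_1|$. Theorem~\ref{Tf} gives the upper bound in
\eqref{tg}. For the lower bound, it suffices to show that $\Var X/m$ cannot tend to
$0$ along a subsequence with $m\to\infty$. Passing to a further subsequence, we
may assume that one of the following three cases holds.

\smallskip\noindent\emph{Case 1: $n_1=o(N)$.}
Taking $s=n_1$ in \eqref{rho2} shows that $\rho\to\infty$. By \eqref{rho1},
$\Cov(B,X_{\le J})=(2+o(1))m$ for every $J\ge2$, and $\Var B\sim m$. With
\eqref{trunc} we obtain $\Cov(B,X)\sim2m$. Hence $\Var X\ge(4+o(1))m$.

\smallskip\noindent\emph{Case 2: $n_1\ge cN$ and $m=o(n)$.}
Here $n_1$ and $N$ are both of order $n$. Fix $k\ge2$, and let $Y^+:=n_k-Y_{k,0}$
count the vertices of degree $k$ that are adjacent to a leaf. Take two
non-adjacent such vertices, detach a leaf from each, join the two vertices, and
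join the two leaves. The inverse operation has at most $2knB$ choices. Hence
\[
 \E\bigl(Y^+(Y^+-k-1)\bigr)\le2knm=o(n^2),
\]
and so $\E Y^+=o(n)$. Since $\E A=n_1-2m\ge cn$, \eqref{sw2} gives $m_k=o(m)$. By
Lemma~\ref{Lsplice} and Theorem~\ref{T1}, $\Var Z_T=o(m)$ for every tree
$T\ne\sS_1$. Thus \eqref{trunc} gives $\Var X=4\Var B+o(m)$.

Exactly $n_1-B$ edges meet a leaf, and at least $Y_{k_0,0}$ edges do not. Taking
expectations, we find $N\ge2n_1+cn$. Choose $s$ in \eqref{rho2} as a large constant
times $n$. Since $2s(N+2s)-(n_1+2s)^2=2s(N-2n_1)-n_1^2$, this gives $\rho\ge1+c$.
So $\Var B\ge cm$ by \eqref{rho1}.

\smallskip\noindent\emph{Case 3: $m\ge cn$.}
Use the switching of Section~\ref{Sswitch} with $k=k_0$. By \eqref{sw1},
$\E Y_i\le C\E Y_{i+1}$ for $i<k$, so $m_k\ge cn$. Then $\E A\ge cn$, and
\eqref{sw2} gives $\E Y_{k-1}\ge cn$. By Lemma~\ref{Lprod}, $\Var(U-U')=O(n^3)$.

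A switching in \eqref{swcov} acts on an isolated edge and a component of some order
$\ell\ge k+2$. It replaces them by a star of order $k+1$ and a component of order
$\ell-k+1$ containing $q$. Hence it never decreases $X$, and it increases $X$ if
$q$ belongs to a largest component of the new graph. Let $A^\circ$ be the number of
leaves in $\cC_1$. Counting inverse switchings, we get
\[
 \Cov(U-U',X)\ge\E\bigl(kY_k(A^\circ-k)\bigr).
\]
By Lemmas~\ref{Lsmall} and \ref{Lunique}, $\E A^\circ\ge(1-z)n_1-O(1)\ge cn$. Since
$\Var Y_k=O(n)$, the covariance is at least $cn^2$. The Cauchy--Schwarz inequality
gives $\Var X\ge cn\ge cm$.

\smallskip
This proves \eqref{tg}. If $\Var|\cC_1|\to\infty$, then $m\to\infty$ and
$\Var X/m$ stays between two positive constants. Theorem~\ref{Tf}(i), applied along
subsequences, then gives asymptotic normality. The converse holds because
$|\cC_1|$ is integer-valued.

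Finally, assume (A2). Theorem~\ref{Tf}(ii) gives $\Var|\cC_1|/n\to\sigma_f^2$. By
\cite[Theorems 3.16 and 3.17]{J}, the same series is the asymptotic variance
$\sigma^2$ in the configuration model. Since $m/n\to p_1^2/(2\mu)$ by
Theorem~\ref{T2}, \eqref{tg} shows that $\sigma^2>0$ exactly when $p_1>0$.
\end{proof}

\end{document}
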